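# Nash's conjecture for Seifert fibred 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nash conjectured that every closed connected manifold is the real locus of a smooth projective variety birational over $\mathbb R$ to projective space. Kollár disproved this in dimension 3, which leaves the problem of deciding for which 3-manifolds it holds.

We prove it for every closed orientable 3-manifold with virtually abelian fundamental group, in particular for all spherical space forms. More generally, we prove it for all orientable Seifert manifolds satisfying the known restrictions on real conic bundles over geometrically rational surfaces. For three lists of multiplicities we need an additional congruence on the Euler number.

## INTRODUCTION

A real variety will be called *rational* if it is birational to a projective space **over $\mathbb R$**. Nash [N] conjectured that every closed connected manifold is the real locus of a smooth projective rational variety.

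This fails for surfaces, by Comessatti [Co], and for 3-folds, by Kollár [K1]. Kollár's theorem, combined with the work of Mangolte and Welschinger [MW], shows that all but finitely many of the prime orientable 3-manifolds which satisfy the conjecture are Seifert fibred. Projectivity is essential, since every closed connected 3-manifold is the real locus of a rational Moishezon manifold [K3].

The converse problem is to decide which Seifert manifolds satisfy the conjecture. Huisman and Mangolte [HM] realized every orientable one as a real component of a *uniruled* 3-fold. Kollár [K2] realized the spherical and the orientable Euclidean manifolds, and some Nil manifolds, as real components of *rationally connected* 3-folds. These results do not give rationality over $\mathbb R$.

The rational examples known to us are more special. They include lens spaces, torus bundles obtained from finite quotients, $\mathbb P^1$-bundles over rational surfaces, and a few Fano 3-folds, such as the Mukai–Umemura 3-fold containing the Poincaré sphere [KS].

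We now state our result. For a Seifert fibration $N\to F$, we denote by $2\le\alpha_1\le\dots\le\alpha_k$ the multiplicities of the multiple fibres and by $e\in\mathbb Q$ the Euler number.

**Theorem 0.1.** *Let $N$ be a closed connected orientable 3-manifold, Seifert fibred over a surface $F$. Suppose either that $F$ is a torus and $k=0$, or that $F$ is a sphere or is nonorientable and*
$$\sum_j\Big(1-\frac1{\alpha_j}\Big)\le 2. \tag{1}$$
*If the multiplicities are $(2,2,2,2)$, $(2,4,4)$ or $(2,3,6)$, suppose also that $\alpha_k e\in4\mathbb Z$.*

*Then $N$ is diffeomorphic to the whole real locus of a smooth projective rational 3-fold fibred by rational curves.*

In terms of the eight geometries (see [S]), this settles three of them in the orientable case.

**Corollary 0.2.** *Nash's conjecture holds for every closed orientable 3-manifold modelled on $S^3$, $S^2\times\mathbb R$ or $E^3$. It also holds for every closed Nil manifold whose base orbifold is the torus, the Klein bottle, $\mathbb{RP}^2(2,2)$ or $S^2(3,3,3)$.*

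By geometrization, the manifolds in the first sentence are exactly the closed orientable 3-manifolds with virtually abelian fundamental group.

The hypothesis on $F$ and the inequality (1) cannot be relaxed. Let $W$ be a smooth projective 3-fold fibred by rational curves over a geometrically rational surface, with $W(\mathbb R)$ orientable. Suppose that a component of $W(\mathbb R)$ is Seifert fibred over a hyperbolic orbifold. Catanese and Mangolte [CM, Theorem 0.1 and Corollary 0.3] proved that the base is then nonorientable and that (1) holds. This gives the following criterion.

**Corollary 0.3.** *Let $N$ be a closed orientable Seifert manifold with hyperbolic base orbifold, whose multiplicities are not $(2,2,2,2)$, $(2,4,4)$ or $(2,3,6)$. Then $N$ is the real locus of a smooth projective rational 3-fold fibred by rational curves if and only if its base is nonorientable and (1) holds.*

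For the three special lists, $\alpha_ke$ is always an even integer. We do not decide the case $\alpha_ke\equiv2\pmod 4$.

The proof starts from quotients of conic bundles whose singular points are all nonreal. Such quotients were used to produce Seifert fibrations in [K2] and [CM, §7]. The additional work here is to control their birational type over $\mathbb R$. We show that most of the Seifert invariants can be changed without changing the function field, and we prove that the remaining function fields are rational.

Section 1 describes the quotients. Section 2 uses elementary transformations to reduce Theorem 0.1 to three families of manifolds. Sections 3, 4 and 5 treat these families in turn.

## 1. Seifert fibrations and conic bundles

Let $N\to F$ be a Seifert fibration with $N$ oriented. Remove fibred neighbourhoods of finitely many fibres, including all the multiple ones, and choose a section over the rest. The meridians of the removed solid tori have slopes $r_j=\beta_j/\alpha_j$.

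The fibration is determined by $F$, the classes of the $r_j$ modulo $\mathbb Z$, and $e=\sum r_j$. Reversing the orientation changes the sign of every $r_j$. The sign convention for $e$ will play no role.

Let $T$ be the real algebraic group $a^2+b^2=1$, with coordinate $a+ib$. It acts by rotations on its projective closure $C$, a conic. For a field $K\supset\mathbb R$ and $h\in K\otimes\mathbb C$, write $|h|^2=h\bar h$. The torsors under $T$ are the curves $|w|^2=c$, and
$$H^1(K,T)=K^*/\{|h|^2\}$$
is killed by 2. We denote by $Q$ the affine quadric $|z_1|^2+|z_2|^2=1$, with real locus $S^3$.

**Definition 1.1.** A *model* of a Seifert fibration $N\to F$ is a morphism $f\colon U\to B$ from a smooth quasi-projective real 3-fold to a normal quasi-projective surface, such that:

1. $N$ is a compact connected component of $U(\mathbb R)$, and $f\colon N\to f(N)=F$ is the given fibration;
2. outside a finite set $\Sigma\subset B$, the surface $B$ is smooth and $f$ is a smooth projective conic bundle.

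The model is *rational* if $U$ is rational.

Note that $F\setminus\Sigma$ is open in $B(\mathbb R)$. We may always delete finitely many nonreal points from $B$.

**Lemma 1.2.** *If $N\to F$ has a rational model, then $N$ is the real locus of a smooth projective rational 3-fold fibred by rational curves.*

*Proof.* By resolution of singularities, $U$ has a smooth projective compactification $X$ on which $f$ extends to a morphism to a compactification of $B$. The set $N$ is open and compact in $X(\mathbb R)$. The number of real components is a birational invariant of smooth projective varieties [BCR, Theorem 3.4.12], so $X(\mathbb R)$ is connected. Hence $X(\mathbb R)=N$. ∎

In the next lemma, $G$ is a finite group, a closed subgroup of $T^2$, or the product in $U(2)$ of a finite group with the scalars $T$. In each case $G(\mathbb R)$ is compact and Zariski dense, and contains every element of finite order of $G(\mathbb C)$.

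**Lemma 1.3.** *Let $Y$ be a smooth affine variety of dimension $\dim G+2$, with $Y(\mathbb R)$ compact and connected. Suppose that $G$ acts on $Y$ with finite stabilizers, and freely outside finitely many orbits. Let $P\to Y$ be an equivariant smooth projective conic bundle whose real fibres are nonempty, and suppose that $G(\mathbb R)$ acts freely on $P(\mathbb R)$.*

*Then the Seifert fibration*
$$P(\mathbb R)/G(\mathbb R)\longrightarrow F=Y(\mathbb R)/G(\mathbb R)$$
*has a model $U\to B=Y/G$, with $U$ open in $P/G$.*

*If $G$ is finite, then $F$ is a neighbourhood in $B(\mathbb R)$ of each of its points of odd multiplicity.*

*Proof.* All orbits in $Y$ are closed. Thus $B$ is a geometric quotient, and $P/G$ exists and is projective over $B$. Let $U$ be the image of the open set where $G$ acts freely on $P$. It is smooth, and this open set contains $P(\mathbb R)$, since stabilizers consist of real elements. Condition 2 holds with $\Sigma$ the set of nonfree orbits of $Y$.

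The map $P(\mathbb R)/G(\mathbb R)\to U(\mathbb R)$ is an injective local diffeomorphism with compact source. Its image is therefore a compact component. Invariant polynomials separate the orbits of a compact group, so $F$ embeds in $B(\mathbb R)$. This gives condition 1.

Suppose that $G$ is finite. A real point of $B\setminus\Sigma$ is the image of a point $y\in Y(\mathbb C)$ whose conjugate is $\gamma y$ for some $\gamma\in G$. Freeness gives $\gamma^2=1$. If $y$ is close to $y_0\in Y(\mathbb R)$, then $\gamma$ fixes $y_0$. When the stabilizer of $y_0$ has odd order, this forces $\gamma=1$, so $y$ is real. ∎

## 2. Reducing to three families

### 2.1. Elementary transformations

Let $f\colon U\to B$ be a model. Put $B^\circ=B\setminus\Sigma$ and $P=f^{-1}(B^\circ)$. Let $Z\subset B^\circ$ be a smooth curve which is closed in $B$, and let $s$ be a section of $P$ over $Z$.

Blow up $s(Z)$ and contract the strict transform of $f^{-1}(Z)$. The result is a smooth conic bundle $P'\to B^\circ$. If $t$ is a local equation of $Z$ and $y$ is a fibre coordinate vanishing on $s$, then
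$$y'=y/t \tag{2}$$
is a fibre coordinate of $P'$. Gluing $P'$ to $f^{-1}(B\setminus Z)$ gives a smooth 3-fold $f'\colon U'\to B$, birational to $U$.

The variety $U'$ is quasi-projective. Indeed, let $A$ be ample on $U$. On $P$ we have $A^2\simeq\omega_{P/B^\circ}^{-m}\otimes f^*M$, with $m>0$ and $M\in\operatorname{Pic}B^\circ$. Hence the restriction of $A^2$ over $B\setminus Z$ glues to $\omega_{P'/B^\circ}^{-m}\otimes f'^*M$. The resulting line bundle is $f'$-ample, because this property is local on $B$.

The effect of such transformations on real quadric bundles is computed in [K3, §6]. We need the analogous statements for Seifert fibrations.

Call a closed disc $D\subset F$ *algebraic* if $\partial D$ avoids $\Sigma$ and is the whole real locus of a closed curve $Z\subset B$ which is smooth along $\partial D$.

**Lemma 2.1.** *Suppose that $N$ is oriented and has a rational model. Let $D$ be an algebraic disc containing at most one multiple point, of slope $r$, where $r=0$ if there is none. For every $j\in\mathbb Z$, the fibration obtained by replacing $r$ with $2j-r$ has a rational model. Its base is $B$ with finitely many nonreal points deleted.*

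*Proof.* We may take $Z$ irreducible. After deleting nonreal points, it is smooth, affine and disjoint from $\Sigma$.

Witt's theorem [W] states that a conic over the function field of a real curve has a rational point if it has a point over every real closure. All real fibres over $Z$ are nonempty, so $P|_Z=\mathbb P(\mathcal E)$ for an algebraic vector bundle $\mathcal E$.

Every continuous section over $\partial D$ is homotopic to an algebraic section over $Z$. Indeed, it is given by a nowhere vanishing continuous section of $\mathcal E\otimes\mathcal M^{-1}$, where $\mathcal M$ is $\mathcal O_Z$ or the line bundle of a real point. By Stone–Weierstrass we can approximate it by an algebraic section. This defines a rational section of $\mathbb P(\mathcal E)$, which is regular since $Z$ is a smooth curve.

Choose $s$ so that, relative to $s$, the slope of the solid torus over $D$ is $r-j$. Choose $t$ positive outside $D$. By (2), the new real component is obtained by cutting out this solid torus and regluing it by a reflection of the fibres which fixes $s$. Its slope becomes $j-r$ relative to $s$, hence $2j-r$ relative to the original section. ∎

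**Lemma 2.2.** *If $F$ is a neighbourhood of $q$ in $B(\mathbb R)$, then $q$ is interior to arbitrarily small algebraic discs.*

*Proof.* Let $\bar B$ be a projective closure of $B$. Its real locus is biregularly isomorphic to a compact algebraic subset of some $\mathbb R^n$ [BCR, Theorem 3.4.4].

Take a small disc around $q$ with smooth boundary avoiding $\Sigma$. Choose a smooth function on $\mathbb R^n$ which is negative in the interior of the disc, positive on the rest of $\bar B(\mathbb R)$ outside the disc, and vanishes transversally along the boundary. A close polynomial approximation in the $C^1$ topology cuts out the required curve. ∎

In particular, taking $r=0$, **we can always change $e$ by any even integer**.

**Lemma 2.3.** *If an oriented Seifert manifold over $F$ has a rational model, so does the oriented Seifert manifold over $F\#\mathbb{RP}^2$ with the same slopes.*

*Proof.* Blow up a point $q\in F\setminus\Sigma$ and pull back the conic bundle. Over the exceptional curve $E$ the bundle is a product. Perform the elementary transformation along a constant real section over $E$.

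A disc around $q$ has been replaced by a Möbius band. Use a fibre coordinate $y$ pulled back from this disc and vanishing on the chosen section. By (2), the section $y=0$ extends across $E(\mathbb R)$ as $y'=0$, and the orientation of the fibres is reversed on crossing $E(\mathbb R)$.

Thus the first Stiefel–Whitney class of the new circle bundle equals that of the Möbius band, and the total space is orientable. The boundary section extends over the band, so the slopes are unchanged. ∎

### 2.2. The reduction

The rest of the paper proves the following.

**Proposition 2.4.** *The following oriented Seifert manifolds have rational models.*

- **(A)** *All those over $S^2$ for which (1) is strict* (Section 3).
- **(B)** *The manifolds $(T^2\times T)(\mathbb R)/(\mathbb Z/n)$ for $n=1,2,3,4,6$. Here $\mathbb Z/n\subset SL_2(\mathbb Z)$ acts on $T^2$ by automorphisms and on $T$ faithfully by rotations* (Section 4).
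- **(C)** *A circle bundle over the torus with $e$ odd, and a manifold over $S^2(3,3,3)$ with $3e$ odd* (Section 5).

*The models in* (B) *and* (C) *are given by Lemma 1.3 with $G$ finite, and with $Y=T^2$ in case* (B).

The manifolds in (B) have $e=0$. Their bases are, in order, the torus, $S^2(2,2,2,2)$, $S^2(3,3,3)$, $S^2(2,4,4)$ and $S^2(2,3,6)$.

*Proof of Theorem 0.1, assuming Proposition 2.4.* By Lemma 1.2, it suffices to find a rational model. By Lemma 2.3, we may assume that $F$ is orientable. After (A), only the five orbifolds just listed remain.

*The torus.* We have $e=0$ by (B) and an odd value by (C). Even changes of $e$ give all values.

*Multiplicities $(2,2,2,2)$.* The hypothesis says that $e$ is even, and we start from $e=0$.

*Multiplicities $(3,3,3)$.* Each slope is $\pm\frac13$ modulo $\mathbb Z$. By Lemmas 1.3, 2.2 and 2.1, we can change the sign of any one slope. This preserves the parity of $3e$. The three signs and that parity determine $e$ modulo $2\mathbb Z$. Both parities occur, by (B) and (C).

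*Multiplicities $(2,3,6)$.* Modulo $\mathbb Z$, the slopes are $\frac12,\pm\frac13,\pm\frac16$. As above, we can change the sign of the second slope, and we can also reverse the orientation. Starting from $e=0$, these operations give all four choices of signs and preserve the condition $6e\in4\mathbb Z$. The signs and this condition determine $e$ modulo $2\mathbb Z$.

*Multiplicities $(2,4,4)$.* The hypothesis says that $e\in\mathbb Z$, so the last two slopes agree modulo $\mathbb Z$. Up to orientation, the slopes modulo $\mathbb Z$ are those of (B). It suffices to find an algebraic disc whose only multiple point is the one of multiplicity 2, since Lemma 2.1 then changes $e$ by an odd integer.

Let $\mathbb Z/4$ act by $(x_1,x_2)\mapsto(x_2,x_1^{-1})$, and put $c_j=(x_j+x_j^{-1})/2$. The invariant equation $c_1c_2=-\frac12$ defines a curve $Z\subset B$. On $T^2(\mathbb R)$ it cuts out transversally two ovals, around $(1,-1)$ and $(-1,1)$. Their common image bounds a disc of the required kind.

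It remains to check that $Z$ has no other real point. By the proof of Lemma 1.3, every point of $B(\mathbb R)\setminus F$ comes from a point whose conjugate is its inverse. Conjugation on $T(\mathbb C)=\mathbb C^*$ is $x\mapsto1/\bar x$, so such a point has $x_1,x_2\in\mathbb R^*$. There $|c_1c_2|\ge1$. ∎

## 3. Orbifolds of positive Euler characteristic

Let $F$ be a sphere for which (1) is strict. As an orbifold, $F=S^3/G(\mathbb R)$, where $G\subset U(2)$ is chosen as follows.

- If $k\le2$, with multiplicities $m,n\ge1$, take $G=\{(u,v)\in T^2: u^m=v^n\}$.
- If $k=3$, then $F=S^2/\Gamma$, where $\Gamma\subset SO(3)$ is dihedral, tetrahedral, octahedral or icosahedral. Take $G=\tilde\Gamma\cdot T$, where $\tilde\Gamma\subset SU(2)$ is the binary group.

The action of $G$ on $Q$ satisfies the hypotheses of Lemma 1.3. In the first case, the only possible nonfree orbits are $z_1=\bar z_1=0$ and $z_2=\bar z_2=0$. In the second, $T$ acts freely with quotient the affine 2-sphere, on which a nontrivial rotation has two complex fixed points.

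An oriented Seifert manifold over $F$ is a circle orbibundle, that is, the quotient of a $G(\mathbb R)$-equivariant circle bundle on $S^3$. By [HY], these bundles are classified by
$$H^2_{G(\mathbb R)}(S^3,\mathbb Z)=H^2(BG(\mathbb R),\mathbb Z)=\operatorname{Hom}(G,T).$$
Hence every such manifold is
$$N_\lambda=(S^3\times S^1)/G(\mathbb R),$$
where $G$ acts on the second factor through a character $\lambda$. Lemma 1.3, applied to $P=Q\times C$, gives a model birational to
$$X_\lambda=(Q\times T)/G.$$
We must show that $X_\lambda$ is rational whenever the action on $S^3\times S^1$ is free.

### 3.1. At most two multiple fibres

**Lemma 3.1.** *Let $H\subset T^3$ be a closed one-dimensional subgroup acting freely on $S^3\times S^1$. Then $(Q\times T)/H$ is rational.*

*Proof.* Put $t=|z_1|^2$. Over $\mathbb R(t)$, the variety $Q\times T$ is the $T^3$-torsor of class $(t,1-t,1)$. Its quotient is a torsor under $T^3/H\simeq T^2$, with equations
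$$|w_1|^2=t^a(1-t)^b,\qquad |w_2|^2=t^c(1-t)^d.$$
Here $(a,c)$ and $(b,d)$ are the cocharacters given by the first two factors of $T^3$. By freeness they are primitive, hence nonzero modulo 2.

Only the exponents modulo 2 matter. After a change of basis of $T^2$, the right-hand sides become $(t,1-t)$ or $(t(1-t),1)$. The quotient is thus birational to a 3-sphere or to the product of a 2-sphere and a circle. Both are rational. ∎

### 3.2. Three multiple fibres

**Lemma 3.2.** *If $k=3$ and the action defining $N_\lambda$ is free, then $X_\lambda$ is birational to $SO(3)/\Gamma$.*

*Proof.* The group of circle orbibundles on $F$ has generators $\ell_1,\ell_2,\ell_3$ and relations $\alpha_1\ell_1=\alpha_2\ell_2=\alpha_3\ell_3$. The bundle $\sum\beta_j\ell_j$ has isotropy weights $\beta_j$ (see [FS, §1]). Freeness means that each $\beta_j$ is prime to $\alpha_j$.

We have $\alpha_1=2$. Modulo 2, the relations therefore give $\ell_j=0$ whenever $\alpha_j$ is odd. So every free $\lambda$ has the same class modulo 2, namely $\sum_{\alpha_j\text{ even}}\ell_j$.

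Put $K=\mathbb R(Q/G)$. The generic fibre of $X_\lambda$ is the $T$-torsor of class $\lambda_*[Q]\in H^1(K,T)$. This class is additive in $\lambda$, so it depends only on $\lambda$ modulo 2. We may thus replace $\lambda$ by the determinant. Its kernel is $\tilde\Gamma$, which acts freely on $Q$, and $X_{\det}=Q/\tilde\Gamma\simeq SO(3)/\Gamma$. ∎

**Lemma 3.3.** *The variety $SO(3)/\Gamma$ is rational.*

*Proof. The dihedral group $D_n$ of order $2n$.* Project to $SO(3)/O(2)$, an open subset of $\mathbb P^2$ with function field $K$. The generic $O(2)$-torsor is a binary form $a\,\mathrm N_{L/K}$, with $L/K$ quadratic. The space $O(2)/D_n$ is the unit circle of the representation $z\mapsto z^n$. Hence the generic fibre is the conic $a^n\mathrm N_{L/K}=1$.

For $n$ even, this conic has a $K$-point. For $n$ odd, it is isomorphic to the conic for $n=1$. In that case the total space is $Q/(\mathbb Z/4)$, which is rational by Lemma 3.1 with $H=\mathbb Z/4\times T$.

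*The tetrahedral group.* Identify $SO(3)$ with the unit tangent bundle of the sphere $x_1^2+x_2^2+x_3^2=1$. With $\omega=e^{2\pi i/3}$, put
$$\delta=x_1x_2x_3,\qquad \zeta=x_1^2+\omega x_2^2+\omega^2x_3^2,\qquad p+iq=\zeta^2/\bar\zeta .$$
The field of invariant functions on the sphere is $K=\mathbb R(p,q,\delta)$, and
$$27\delta^2=1+(p^2+q^2)(2p-3)=(1-p)^2(2p+1)+q^2(2p-3).$$
Substituting $q=(1-p)s$ and $\delta=(1-p)t$ gives
$$1-p=\frac{3-s^2-27t^2}{2(1+s^2)},$$
so $K=\mathbb R(s,t)$.

The gradient $\xi$ of $\delta$ on the sphere is an invariant vector field, with
$$|\xi|^2=\sum_{j<l}x_j^2x_l^2-9\delta^2=\tfrac23(p^2+q^2)(1-p).$$
In the invariant basis $\xi,\ x\times\xi$, the unit tangent vectors are given by $(a^2+b^2)|\xi|^2=1$. Modulo nonzero sums of two squares, $|\xi|^2$ equals $3-s^2-27t^2$. The quotient is therefore birational to the ellipsoid $a^2+b^2+s^2+27t^2=3$.

*The octahedral group.* The quotient parametrizes unordered triples of orthogonal lines. Write the lines of a general triple as $[1:y_j:z_j]$, so that $z_jz_l=-(1+y_jy_l)$ for $j\neq l$. Put $d=z_1z_2z_3$. The function field of ordered triples is $\mathbb R(y_1,y_2,y_3,d)$, and
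$$-d^2=\prod_{j<l}(1+y_jy_l)=1+\sigma_2+\sigma_1\sigma_3+\sigma_3^2,$$
where the $\sigma_j$ are the elementary symmetric functions of the $y_j$. The field of symmetric functions is $\mathbb R(\sigma_1,\sigma_2,\sigma_3,d)=\mathbb R(\sigma_1,\sigma_3,d)$.

*The icosahedral group.* This is the example of [KS]. By [MU], the closure in $\mathbb P^{12}$ of the $PGL_2$-orbit of the icosahedral binary form is a smooth prime Fano 3-fold of genus 12. The corresponding 13-dimensional representation of $SO(3)$ is real, and so is its $\Gamma$-invariant line. Hence $SO(3)/\Gamma$ is open in a real form of this 3-fold.

Kuznetsov and Prokhorov [KP, Theorem 1.1] proved that a smooth geometrically prime Fano 3-fold of genus 12, over a field of characteristic zero, is rational if it has a rational point. Ours has real points. ∎

This proves Proposition 2.4(A).

## 4. Euler number zero

Take $Y=T^2$, $G=\mathbb Z/n$ and $P=Y\times C$, with the action described in (B). A nontrivial element of $G$ has finitely many fixed points on $Y$ and none on $C(\mathbb R)$. So Lemma 1.3 applies, and gives a model birational to $(T^2\times T)/G$.

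This variety maps to the rational curve $T/G\simeq T$. Since $G$ acts on $T^2$ by group automorphisms, the generic fibre is a two-dimensional algebraic torus. Every two-dimensional torus is rational over its ground field, by Voskresenskiĭ's theorem [V, §4.9]. This proves Proposition 2.4(B).

## 5. Odd Euler numbers

We construct both manifolds of (C) as unit circle bundles in a plane field. One choice of plane field gives a smooth model, and other choices show that it is rational. The next lemma lets us pass between them.

**Lemma 5.1.** *Let $\mathcal V$ be a ternary quadratic space of determinant 1 over a field $K\supset\mathbb R$. Let $\Pi\subset\mathcal V$ be a plane whose determinant is a nonzero sum of two squares. Then the conic $\{v\in\Pi: v\cdot v=1\}$ is independent of $\Pi$, up to birational equivalence over $K$.*

*Proof.* Write $\Pi=\langle b,b\rho\rangle$, so that $\mathcal V=\langle b,b\rho,\rho\rangle$. The conic in the statement has quaternion class $(b,-\rho)$. The conic of isotropic lines in $\mathcal V$ has class $(-b,-\rho)$. The difference is $(-1,-\rho)$, which equals $(-1,-1)$ because $\rho$ is a sum of two squares. A smooth projective conic is determined by its quaternion class. ∎

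### 5.1. The models

Let
$$Y_0=\{(y_1,y_2,y_3)\in T^3: y_1y_2y_3=1\},\qquad x_j=y_j^2,\qquad \sigma=x_1+x_2+x_3.$$
Let $V$ be the group of triples of signs with product 1. Let $A\simeq\mathfrak A_4$ be generated by $V$ and the cyclic permutations of the indices. It acts on $Y_0$, and on $\mathbb R^3$ by rotations.

Put $a=2\sqrt3-3$, so that $a^2=3-6a$. Define a real $A$-equivariant map $\nu\colon Y_0\to\mathbb A^3$ by
$$\nu_1=a\,(y_1+y_1^{-1})+\frac{y_2}{y_3}+\frac{y_3}{y_2}$$
and cyclic permutation. Expanding gives
$$\nu\cdot\nu=|\sigma|^2+(a^2+4a)(\sigma+\bar\sigma)+6a^2+3.$$
The number $c=a^2+4a=9-4\sqrt3$ satisfies $c^2=6a^2+3$. Therefore
$$\nu\cdot\nu=|\sigma+c|^2. \tag{3}$$
At a real point, $3+2\operatorname{Re}\sigma=|1+x_1+x_1x_2|^2\ge0$. Since $c>3/2$, the function (3) has no real zero.

Let $Y\subset Y_0$ be the affine open set where (3) does not vanish, and let
$$P=\{(y,[v_0:v])\in Y\times\mathbb P^3:\ v\cdot\nu(y)=0,\ \ v\cdot v=v_0^2\}.$$
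This is a smooth conic bundle. Its real locus is the unit circle bundle of the oriented plane field $\nu^\perp$.

The group $V$ acts freely on $Y$, and each element of order 3 has finitely many fixed points. If such an element fixes $y\in Y(\mathbb R)$, it acts on $\mathbb R^3$ as a rotation with axis $\nu(y)$. It then has no fixed point on the circle over $y$. Hence Lemma 1.3 applies to both $V$ and $A$, and both groups preserve the orientations.

Over the torus $Y(\mathbb R)/V$, the trivial bundle $\mathbb R^3$ descends to the sum of the three nontrivial real line bundles. Their Stiefel–Whitney classes are $u$, $u'$ and $u+u'$, so the sum has $w_2=uu'\neq0$. It is also the sum of $\nu^\perp$ and a trivial line bundle. Thus $P(\mathbb R)/V$ has odd Euler number.

Its quotient $P(\mathbb R)/A$ is Seifert fibred over $S^2(3,3,3)$, with Euler number one third of that odd number. It remains to prove that $P/V$ and $P/A$ are rational.

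### 5.2. Rationality

Let $G$ be $V$ or $A$, and put $K=\mathbb R(Y)^G$. The $G$-equivariant rational maps $Y\dashrightarrow\mathbb A^3$ form a ternary quadratic space $\mathcal V$ over $K$. It has determinant 1, since $G\subset SO(3)$.

The generic fibre of $P/G$ is the unit conic of $\nu^\perp$. By (3), the determinant of this plane is a sum of two squares in $K$. Lemma 5.1 lets us replace it by any other plane with that property.

*The case $G=V$.* Take the plane $v_1=0$. Its determinant is
$$(\operatorname{Re}y_1)^2=\frac1{1+\theta^2},\qquad \theta=\frac{\operatorname{Im}y_1}{\operatorname{Re}y_1}\in K,$$
which is a sum of two squares in $K$. So $P/V$ is birational to the quotient of
$$\{(y_2,y_3,v_2,v_3)\in T^2\times\mathbb A^2: v_2^2+v_3^2=1\}$$
by the independent sign changes of $(y_2,v_2)$ and $(y_3,v_3)$. The map $(v_2y_2,v_3y_3)$ identifies this quotient birationally with $Q$.

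*The case $G=A$.* Put $s_1=-i\,(y_2/y_3-y_3/y_2)$, and define $s_2,s_3$ by cyclic permutation. Take the plane
$$\Pi:\quad \frac{v_1}{s_1}+\frac{v_2}{s_2}+\frac{v_3}{s_3}=0.$$
Its vectors are $v=\tau\mu+\bar\tau\bar\mu$, where $\mu=(s_1,\omega s_2,\omega^2s_3)$. Define
$$f_j=x_1+\omega^jx_2+\omega^{2j}x_3,\qquad g_j=x_1^{-1}+\omega^jx_2^{-1}+\omega^{2j}x_3^{-1}.$$
Then $\bar f_1=g_2$ and $\bar g_1=f_2$. From $s_1^2=2-x_2/x_3-x_3/x_2$ we obtain
$$\mu\cdot\bar\mu=|f_1|^2+|g_1|^2,\qquad \mu\cdot\mu=-f_1g_1 .$$
The functions $p=\tau f_1$ and $q=\tau g_1$ are $A$-invariant. In terms of them, the equation $v\cdot v=1$ is that of the ellipsoid
$$2|p|^2+2|q|^2-2\operatorname{Re}(pq)=1. \tag{4}$$

Put $z=g_1/f_1\in K\otimes\mathbb C$, so that $q=zp$. The real and imaginary parts of $p$ are coordinates on $\Pi$ over $K$. In these coordinates its determinant is
$$4(1+|z|^2+|z|^4)=(2|z|^2+1)^2+3,$$
a sum of two squares. So Lemma 5.1 applies to $\Pi$.

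To conclude that $P/A$ is birational to (4), we must check that $K\otimes\mathbb C=\mathbb C(z,\bar z)$. The field $K\otimes\mathbb C$ is generated by
$$f_0,\qquad \xi=f_2^2/f_1,\qquad \eta=f_1^2/f_2.$$
The relation $x_1x_2x_3=1$ gives
$$3g_1=f_2^2-f_0f_1,\qquad 3g_2=f_1^2-f_0f_2,\qquad f_0^3+\xi\eta(\xi+\eta-3f_0)=27.$$
Put $\varphi=3z$ and $\psi=3/\bar z$. The first two identities say that $\xi=f_0+\varphi$ and $\eta=f_0+\psi$. The third then becomes
$$(\varphi^2+\varphi\psi+\psi^2)\,f_0+\varphi\psi(\varphi+\psi)=27.$$
This is linear in $f_0$, with coefficient $9(1+|z|^2+|z|^4)/\bar z^2\neq0$. Hence $f_0,\xi,\eta\in\mathbb C(z,\bar z)$, as required.

This proves Proposition 2.4(C), and completes the proof of Theorem 0.1. ∎

### 5.3. The corollaries

*Proof of Corollary 0.2.* By [S], each of these manifolds is Seifert fibred over an orbifold of nonnegative Euler characteristic. Such an orbifold satisfies (1). Its underlying surface is a sphere, is nonorientable, or is a torus with $k=0$.

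The three special lists occur only for the geometries $E^3$ and Nil. In the Euclidean case $e=0$, and the Nil manifolds in the statement avoid these lists. So Theorem 0.1 applies. ∎

*Proof of Corollary 0.3.* Sufficiency is Theorem 0.1. Conversely, a surface dominated by a rational 3-fold is geometrically rational. Necessity therefore follows from the theorem of Catanese and Mangolte stated in the Introduction. ∎
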